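\documentclass[reqno, 11pt]{article}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{app}{Application}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Dy}{\mathrm{Dy}}
\newcommand{\Wr}{\mathrm{Wr}}

\title{The Berkovich Ramification Locus of a Rational Function\\ with General Critical Points}
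\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be an odd prime. We determine the Berkovich ramification locus of every $p$-adic rational function whose critical points are in general position modulo $p$, in every degree. Among the Catalan number of functions with given critical points, those whose reduction has inseparable degree less than $p^j$ are counted by Dyck paths of height at most $p^j-2$. Almost all of these functions are wildly ramified, yet each is defined over an unramified extension of the field of definition of its critical divisor. This is a $p$-adic counterpart of the theorem of Eremenko and Gabrielov on real critical points. We also obtain a sharp bound for the different when the critical points are arbitrary.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$, and let $k$ be a complete and algebraically closed non-Archimedean field of characteristic zero and residue characteristic $p$. A nonconstant rational function $\varphi\in k(z)$ has a multiplicity $m_\varphi(x)$ at each point $x$ of the Berkovich projective line $\Berk$, and its ramification locus $\Ram_\varphi$ is the set where $m_\varphi>1$. Faber studied how this set is related to the critical points \cite{FaberI, FaberII}. He proved that it lies in their connected hull $\Hull(\Crit(\varphi))$ when $p>\deg(\varphi)$, and within distance $1/(p-1)$ of the hull in all cases \cite[Thm.~D]{FaberII}.

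Much has since been learned about the shapes that can occur. Cohen, Temkin and Trushin \cite{CTT} and Temkin \cite{Temkin} showed that the multiplicity loci of a finite morphism of curves are radial about a large enough skeleton. Brezner and Temkin solved the lifting problem for minimally wild covers \cite{BT}, and Irokawa computed ramification loci of cubic functions \cite{Irokawa}. These results do not say which shapes occur in large degree for given critical points, although the critical points determine $\varphi$ up to finitely many possibilities. Here we answer that question for general critical points.

We need some notation. Write $k^\circ$ for the valuation ring of $k$ and $\tilde k$ for the residue field, and normalize the valuation by $\ord(p)=1$. Let $\zeta=\zeta_{0,1}$ be the Gauss point. The metric $\rho$ on $\HH=\Berk\smallsetminus\PP^1(k)$ is normalized by $\rho(\zeta,\zeta_{0,|p|})=1$. Two rational functions are \textbf{equivalent} if they differ by an element of $\PGL_2(k)$ acting on the target. For $d\geq2$ and a monic polynomial $W$ of degree $2d-2$, let $\Sol(W)$ be the set of equivalence classes of functions $f/g$ of degree $d$ whose Wronskian $f'g-fg'$ is a constant multiple of $W$. Goldberg \cite{Goldberg} showed that
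\begin{equation}\label{Eq: Goldberg}
\#\Sol(W)\leq C_d=\frac1d\binom{2d-2}{d-1}.
\end{equation}
Proposition~\ref{Prop: Towers} will produce a nonzero polynomial $\Delta_d$ over $\FF_p$ in the coefficients of $W$. We call $W$ \textbf{general} if $W\in k^\circ[z]$ and its reduction satisfies $\Delta_d(\widetilde W)\neq0$. In particular, the roots of $\widetilde W$ are then distinct.

\begin{thmA}[Field of Definition]
Let $K\subset k$ be a complete subfield, and let $W\in K[z]$ be general. Then $\Sol(W)$ has exactly $C_d$ elements, and each contains a function with coefficients in a finite unramified extension of $K$.
\end{thmA}

Eremenko and Gabrielov proved that a complex rational function with real critical points is equivalent to a real one \cite{EG}. Faber and Thompson asked which other fields have this property, and showed that no $\QQ_p$ does \cite{FT}. Theorem~A is a $p$-adic substitute. It is elementary for $p>d$, and its content lies in the primes $p\leq d$. It fails for $p=2$, and it fails if one only asks that the roots of $\widetilde W$ be distinct (Example~\ref{Ex: Cubic}).

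Given a type~II point $x$, choose coordinates on the source and target so that $x=\varphi(x)=\zeta$. The \textbf{different} $\delta_\varphi(x)\geq 0$ is the valuation of $\varphi'$ at $\zeta$. This is the additive form of the different function of \cite{CTT}, and it vanishes exactly when $\varphi$ has separable reduction at $x$. A \textbf{Dyck path} is a walk on the nonnegative integers from $0$ to $0$ with steps $\pm1$, and its \textbf{height} is the largest integer it visits. There are $C_d$ Dyck paths of length $2d-2$.

\begin{thmB}[Distribution of Wild Ramification]
Let $W$ be general. Each class in $\Sol(W)$ contains a function $\varphi$ such that
\[
\widetilde\varphi(z)=\psi(z^{p^j})\qquad\text{and}\qquad\delta_\varphi(\zeta)=j,
\]
where $\psi\in\tilde k(z)$ is nonconstant and separable and $j\geq0$ is an integer, called the \textbf{level} of the class. For each $i\geq1$, the number of classes of level less than $i$ equals the number of Dyck paths of length $2d-2$ and height at most $p^i-2$.
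\end{thmB}

The count for $i=1$ is Osserman's enumeration of separable functions in characteristic $p$, in the case of simple critical points \cite{Osserman}. The inseparable functions appear there as an excess intersection. Theorem~B accounts for all of the solutions in characteristic zero that fall into it.

For $a\in k^\circ$ and $x\in\HH$, let $\ell_a(x)$ be the length of the segment $[\zeta,x]\cap[\zeta,a]$.

\begin{thmC}[Shape of the Ramification Locus]
Let $W$ be general, and let $\varphi$ represent a class of level $j$ in $\Sol(W)$. If $j=0$, then $\Ram_\varphi=\Hull(\Crit(\varphi))$. If $j\geq1$, there are an integer $e\geq1$ and subsets $Y,Z\subset k^\circ$ with $\#Y=d-pe$ and $\#Z=2e-2$, such that the points of $\Crit(\varphi)$, $Y$ and $Z$ have pairwise distinct reductions and
\[
\Ram_\varphi=\Hull(\Crit(\varphi))\ \cup\ E\ \cup\ \Big\{x\in\HH:\ (p-1)\rho(\zeta,x)+2\sum_{a\in Y}\ell_a(x)+p\sum_{a\in Z}\ell_a(x)\leq1+\!\!\sum_{a\in\Crit(\varphi)}\!\!\ell_a(x)\Big\}.
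\]
Here $E$ is empty unless $p=3$ and $j\geq2$, in which case $E=\{x\in\HH:\rho(\zeta,x)\leq1/4\}$. Moreover, on all but finitely many components of $\Berk\smallsetminus\{\zeta\}$ we have
\[
m_\varphi(x)=p^{\,\iota(x)},\qquad \iota(x)=\#\Big\{1\leq i\leq j:\ \rho(\zeta,x)\leq\frac1{p^{i-1}(p-1)}\Big\}.
\]
\end{thmC}

We give two applications. The first has no generality hypothesis, and it says that general critical points produce the most wild ramification. Let $j_1\geq j_2\geq\cdots\geq j_{C_d}$ be the levels in Theorem~B. They are the numbers $\lfloor\log_p(H+1)\rfloor$, where $H$ runs through the heights of the Dyck paths of length $2d-2$.

\begin{app}[Arbitrary Critical Points]\label{App: Bound}
Let $\varphi_1,\ldots,\varphi_m\in k(z)$ be pairwise inequivalent functions of degree $d$ that have the same critical points with the same multiplicities. Then at every type~II point $x$,
\[
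\delta_{\varphi_1}(x)+\cdots+\delta_{\varphi_m}(x)\leq j_1+\cdots+j_m.
\]
The bound is attained for every $d$ and every $m\leq C_d$.
\end{app}

\begin{app}[Typical Inseparable Degree]\label{App: Typical}
For each $\varepsilon>0$ there is a constant $c=c(p,\varepsilon)$ with the following property. For every $d$ and every general $W$, at least $(1-\varepsilon)C_d$ classes in $\Sol(W)$ have level $j$ satisfying $c^{-1}\sqrt d\leq p^j\leq c\sqrt d$. In particular, the proportion of classes that attain Faber's radius $1/(p-1)$ tends to $1$ as $d\to\infty$.
\end{app}

As in \cite{EG}, we construct $C_d$ functions and appeal to \eqref{Eq: Goldberg} to see that there are no others. The new point is that the poles of $\varphi$ gather in clusters whose sizes are powers of $p$. The denominator reduces to
\[
B_0(z)\,B_1(z^p)\cdots B_j(z^{p^j}),
\]
where $B_0$ solves the Bethe equations for $\widetilde W$, the polynomial $B_1$ solves them for the image of $\widetilde W/B_0^2$ under the Cartier operator, and so on. We call such a sequence a \textbf{tower}. Each tower lifts to characteristic zero by Hensel's lemma, once the coefficients in each cluster have been rescaled by suitable powers of $p$.

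Several ingredients have precedents. Solving the Bethe equations by sending one point at a time to infinity goes back to Reshetikhin and Varchenko \cite{RV}. These equations were studied modulo $p$ by Varchenko \cite{Varchenko} and Wakabayashi \cite{Wakabayashi}. Polynomials like $B_0$ underlie the deformation data of Bouw and Wewers \cite{BW}. The identity in Lemma~\ref{Lem: Dyck} is modeled on Donkin's tensor product formula for tilting modules \cite{Donkin}; see \cite{Andersen, LPRS} for related path counts.

Section~\ref{Sec: Towers} constructs and counts towers. Section~\ref{Sec: Lifting} lifts them and proves Theorems~A and~B. Section~\ref{Sec: Locus} proves Theorem~C by means of Faber's auxiliary polynomial. The applications are proved in Section~\ref{Sec: Applications}, and Section~\ref{Sec: Examples} contains three examples.


\section{Towers in Characteristic $p$}
\label{Sec: Towers}

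\noindent\textbf{Convention.} In this section $F$ is an algebraically closed field of characteristic $p$. Here and later, $\partial_n$ is the $n$th Hasse derivative, defined by $h(z+w)=\sum_n\partial_nh(z)\,w^n$.

\subsection{The Cartier Operator and Bethe Polynomials}

Each $h\in F(z)$ can be written uniquely as $\sum_{i=0}^{p-1}h_i(z^p)z^i$. We define the $F$-linear \textbf{Cartier operator} by $\Car h=h_{p-1}$. For $u\in F(z)$, $a\in F$ and $m\in\ZZ$, the definition gives
\begin{equation}\label{Eq: Cartier}
\Car\big(u(z^p)h\big)=u\cdot\Car h,\qquad
\Car\big((z-a)^m\big)=\begin{cases}(z-a^p)^{(m+1)/p-1}&\text{if $p\mid m+1$}\\0&\text{otherwise.}\end{cases}
\end{equation}
By partial fractions, the residue of $\Car h$ at $a^p$ equals the residue of $h$ at $a$. For $q=p^i$ we also have
\begin{equation}\label{Eq: Hasse}
\partial_{q-1}h=(\Car^ih)(z^q),
\end{equation}
since both sides are $F(z^q)$-linear and they agree on $1,z,\ldots,z^{q-1}$.

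Let $W\in F[z]$ be nonzero, and let $B=\prod_{a=1}^m(z-s_a)$ have distinct roots, none of which is a root of $W$. The residue of $W/B^2$ at $s_a$ is $W(s_a)B'(s_a)^{-2}E_a(s)$, where
\[
E_a(s)=\frac{W'(s_a)}{W(s_a)}-\sum_{b\neq a}\frac2{s_a-s_b}.
\]
We call $B$ a \textbf{Bethe polynomial} for $W$ if all $E_a(s)$ vanish and the Jacobian matrix $(\partial E_a/\partial s_b)$ is invertible. We allow $B=1$. Differentiating the residues shows that the Jacobian condition is equivalent to the following statement about vectors $\xi\in F^m$:
\begin{equation}\label{Eq: Nondegenerate}
\text{if }\ \frac W{B^2}\sum_b\frac{\xi_b}{z-s_b}\ \text{ has residue zero at every $s_a$, then $\xi=0$.}
\end{equation}
The Jacobian condition implies that the $s_a$ are separable algebraic over any field that contains the coefficients of a nonzero multiple $cW$.

The \textbf{weight} of $B$ is $\mu=\deg W-2\deg B+1$. We will only meet weights $\mu\geq1$. Set
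\[
W^\flat=\Car(W/B^2).
\]
The function $W/B^2$ is a polynomial of degree $\mu-1$ plus a combination of the $(z-s_a)^{-2}$. So \eqref{Eq: Cartier} shows that $W^\flat$ is a polynomial of degree at most $\lfloor\mu/p\rfloor-1$, and that $W^\flat=0$ if $\mu<p$. Let $F^\flat$ be the field generated over $\FF_p$ by the roots of $W^\flat$, with $F^\flat=\FF_p$ if $W^\flat=0$.

\subsection{Construction of Bethe Polynomials}

Call a nonzero polynomial \textbf{generic} if its roots, listed with multiplicity, are algebraically independent over $\FF_p$. Define integers $b(n,\mu)$ for $n,\mu\geq0$ as follows. Put $b(0,1)=1$, put $b(0,\mu)=0$ for $\mu\neq1$, put $b(n,0)=0$, and for $\mu\geq1$ put
\[
b(n+1,\mu)=b(n,\mu-1)+\epsilon(\mu+1)\,b(n,\mu+1),\qquad
\epsilon(\mu)=\begin{cases}0&\text{if $\mu\equiv0\pmod p$}\\2&\text{if $\mu\equiv1\pmod p$}\\1&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{Prop: Bethe}
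Let $W\in F[z]$ be generic of degree $n$. For each $\mu\geq1$ there are $b(n,\mu)$ distinct Bethe polynomials $B$ for $W$ of weight $\mu$ with the following properties:
\begin{enumerate}
\item If $\mu\geq p$, then $W^\flat$ is generic of degree $\lfloor\mu/p\rfloor-1$.
\item Every root of $WB$ is transcendental over $F^\flat$.
\item If $\mu\geq p$ and $p\nmid\mu$, then the ratio $\lambda$ of the leading coefficient of $W^\flat$ to that of $W$ is transcendental over $F^\flat$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement is unaffected by scaling $W$, and for monic $W$ it takes place in the algebraic closure of the field generated by the roots. So in each degree it suffices to treat one generic polynomial over one field. For $n=0$ take $B=1$.

Assume the statement for $W=\prod_{i=1}^n(z-z_i)$. We prove it for $W_+=(1-tz)W$ over an algebraic closure of $F(\!(t)\!)$. Let $v$ be the $t$-adic valuation; in this proof, integrality and reduction refer to $v$. Fix one of the polynomials $B$ for $W$, of weight $\mu$ and with roots $s_1,\ldots,s_m$. We obtain Bethe polynomials $B_+$ for $W_+$ in three ways.

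\smallskip
\noindent(I) The equations for $m$ roots are $E_a(s)-t/(1-ts_a)=0$. Hensel's lemma deforms $B$ to a Bethe polynomial of weight $\mu+1$.

\smallskip
\noindent(II) Suppose $\mu\not\equiv0,1\pmod p$, and introduce a new root $s_*=u/t$. The equations for the old roots, and the equation for $s_*$ divided by $t$, are
\[
E_a(s)-\frac t{1-ts_a}+\frac{2t}{u-ts_a}=0,\qquad
\sum_i\frac1{u-tz_i}-\sum_a\frac2{u-ts_a}+\frac1{u-1}=0.
\]
At $t=0$ the last one reads $(\mu-1)/u+1/(u-1)=0$, which has the simple solution $u=(\mu-1)/\mu\neq0,1$. Hensel's lemma gives a Bethe polynomial of weight $\mu-1$.

\smallskip
\noindent(III) Suppose $\mu\equiv1\pmod p$ and $\mu>1$. Put $t=\tau^2$ and $s_*=u/\tau$. The equations for the old roots again reduce to $E_a(s)=0$. Since $n-2m=0$ in $F$, the equation for $s_*$ divided by $\tau^2$ can be written
\[
\sum_i\frac{z_i}{u(u-\tau z_i)}-\sum_a\frac{2s_a}{u(u-\tau s_a)}-\frac1{1-\tau u}=0.
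\]
At $\tau=0$ this says $u^2=\sigma$, where $\sigma=\sum z_i-2\sum s_a$. At infinity we have $W/B^2=z^{\mu-1}-\sigma z^{\mu-2}+\cdots$, so $-\sigma$ is the coefficient of $z^{\lfloor\mu/p\rfloor-1}$ in $W^\flat$. It is nonzero by property~1. At both solutions $u=\pm\sqrt\sigma$ the Jacobian matrix is block triangular and invertible. We obtain two Bethe polynomials of weight $\mu-1$.

\smallskip
One recovers $B$ by reducing the integral roots of $B_+$. Hence all of these polynomials are distinct, and there are $b(n+1,\mu_+)$ of each weight $\mu_+$.

It remains to check the three properties, and we will repeatedly use one observation. \emph{Integral elements whose reductions are algebraically independent over $\FF_p$ are themselves algebraically independent, and they remain so after adjoining any one element of nonzero valuation.} Indeed, every nonzero polynomial over $\FF_p$ takes a unit value on them, so $v$ is trivial on the field they generate and on its algebraic closure.

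Put $\gamma=1$ in (I) and $\gamma=s_*^2$ in (II) and (III). Then $\gamma W_+/B_+^2$ is a quotient of integral polynomials with reductions $W$ and $B^2$. The Cartier operator commutes with reduction of such quotients, as one sees by writing $f/g=fg^{p-1}/g^p$. So $V=\gamma W_+^\flat$ is an integral polynomial with reduction $W^\flat$.

Suppose first that $\lfloor\mu_+/p\rfloor=\lfloor\mu/p\rfloor$. If $\mu<p$, then $V=0$. If $\mu\geq p$, the bound on $\deg V$ shows that $\deg V=\deg W^\flat$ and that $V$ has unit leading coefficient. Its roots then reduce to those of $W^\flat$, which gives property~1. Each root of $W_+B_+$ either reduces to a root of $WB$ or has negative valuation, which gives property~2. For property~3, the new ratio $\lambda_+$ is a unit times $(t\gamma)^{-1}$. This has nonzero valuation in (I) and (II), while in (III) we have $p\mid\mu_+$ and there is nothing to prove.

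Otherwise we are in (I) with $\mu_+=pl$, and property~3 is vacuous. The leading term of $W_+/B_+^2$ at infinity is $-tz^{pl-1}$, so the leading term of $V$ is $-tz^{l-1}$. If $l=1$, then property~1 is clear and property~2 follows as above. If $l\geq2$, then $V$ has integral roots $y_1,\ldots,y_{l-2}$ that reduce to the roots of $W^\flat$, and one further root $y$. The formula for the sum of the roots shows that $ty$ reduces to $\lambda$. So $v(y)<0$, and the observation gives property~1. It also shows that $y_1,\ldots,y_{l-2},r,y$ are algebraically independent for each integral root $r$ of $W_+B_+$. The only other root is $1/t$. By property~3 for $B$, the elements $y_1,\ldots,y_{l-2},ty$ have algebraically independent reductions. Hence $y_1,\ldots,y_{l-2},y,t$ are algebraically independent, and property~2 holds.
\end{proof}

\subsection{Counting Towers}

Let $W\in F[z]$ have degree $2d-2$, where now $d\geq1$. A \textbf{tower of level $j$} for $W$ is a sequence of polynomials $W=W_0,B_0,W_1,B_1,\ldots,W_j,B_j$ such that
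\begin{itemize}
\item $B_i$ is a Bethe polynomial for $W_i$, and $W_{i+1}=\Car(W_i/B_i^2)$ for $i<j$;
\item $\deg W_i=2d_i-2$ for integers $d_i\geq1$, with $\deg B_i=d_i-pd_{i+1}$ for $i<j$ and $\deg B_j=d_j-1$;
\item each $W_i$ has simple roots, and the $2j+2$ polynomials $W_i(z^{p^i})$, $B_i(z^{p^i})$ are pairwise coprime.
\end{itemize}
For $Q\geq1$, let $\Dy(d,Q)$ be the number of Dyck paths of length $2d-2$ and height at most $Q-2$. Thus $\Dy(d,1)=0$, and $\Dy(d,Q)=C_d$ for large $Q$.

\begin{prop}\label{Prop: Towers}
There is a nonzero polynomial $\Delta_d$ over $\FF_p$, independent of $F$, with the following property. Every monic $W\in F[z]$ of degree $2d-2$ with $\Delta_d(W)\neq0$ admits a collection of $C_d$ distinct towers, of which exactly $\Dy(d,p^i)$ have level less than $i$, for each $i\geq0$.
\end{prop}

The count rests on the following lemma, which we prove afterward.

\begin{lem}\label{Lem: Dyck}
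We have $\displaystyle\Dy(d,pQ)=b(2d-2,1)+\sum_{e\geq1}b(2d-2,2pe-1)\,\Dy(e,Q)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{Prop: Towers}]
We first treat generic $W$, not necessarily monic, by induction on $d$. Each polynomial of weight $1$ in Proposition~\ref{Prop: Bethe} gives a tower of level $0$. For each $B$ of weight $2pe-1$, the polynomial $W^\flat$ is generic of degree $2e-2$, and $e<d$. We place $W,B$ in front of each tower already constructed for $W^\flat$. The result is a tower: the roots of $WB$ are transcendental over $F^\flat$, whereas the roots of all later members are algebraic over $F^\flat$. Lemma~\ref{Lem: Dyck} with $Q=p^{i-1}$ gives the asserted count.

Now let $W$ be monic with indeterminate coefficients $w=(w_0,\ldots,w_{2d-3})$. The statement that our $C_d$ sequences are distinct towers consists of finitely many equations and inequations among their roots and coefficients. Let $R$ be the $\FF_p[w]$-algebra generated by these roots and coefficients and by the inverses of the quantities required to be nonzero. It is a finitely generated domain containing $\FF_p[w]$. By Chevalley's theorem there is $\Delta_d\neq0$ such that every homomorphism $\FF_p[w]\to F$ that does not kill $\Delta_d$ extends to $R$.
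\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem: Dyck}]
Put $G_l(X)=(X-X^{-1})(X+X^{-1})^{l-1}$. For a Laurent polynomial $G$, let $\Lambda_Q(G)$ be the sum of its coefficients in degrees congruent to $1$ modulo $2Q$. The reflection principle gives $\Dy(d,Q)=\Lambda_Q(G_{2d-1})$. For $\mu=pl+r$ with $0\leq r<p$, set
\[
\theta_\mu=\begin{cases}X^r-X^{-r}&\text{if $l=0$}\\G_l(X^p)&\text{if $l\geq1$ and $r=0$}\\G_l(X^p)(X^r+X^{-r})&\text{if $l\geq1$ and $r\geq1$.}\end{cases}
\]
Multiplying out shows that $(X+X^{-1})\theta_\mu=\theta_{\mu+1}+\epsilon(\mu)\theta_{\mu-1}$ for $\mu\geq1$. Therefore
\[
G_{2d-1}=\sum_\mu b(2d-2,\mu)\,\theta_\mu,
\]
and only odd $\mu$ occur. Apply $\Lambda_{pQ}$. For $\mu<p$, the value $\Lambda_{pQ}(\theta_\mu)$ is $1$ if $\mu=1$ and $0$ otherwise. For $\mu\geq p$, an exponent of $\theta_\mu$ can be congruent to $1$ modulo $p$ only if $r=1$ or $r=p-1$. If $r=1$, the value is the sum of the coefficients of $G_l$ in degrees divisible by $2Q$, which vanishes because $G_l(X^{-1})=-G_l(X)$. If $r=p-1$, then $\mu=2pe-1$ and $l=2e-1$ for some $e\geq 1$, and the value is $\Lambda_Q(G_l)=\Dy(e,Q)$.
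\end{proof}


\section{Proof of Theorems~A and~B}
\label{Sec: Lifting}

Let $W\in K[z]$ be general, and fix a tower $W_0=\widetilde W,B_0,\ldots,W_j,B_j$ over $\tilde k$. The Cartier operator preserves fields of coefficients. By induction on $i$, the roots of all the $B_i$ therefore lie in a finite separable extension $\tilde L$ of the residue field of $K$. Let $L\subset k$ be the corresponding unramified extension of $K$. Set
\[
\tilde g=\prod_{i=0}^jB_i(z^{p^i}),\qquad\omega=\frac{\widetilde W}{\tilde g^{\,2}}.
\]

\begin{prop}\label{Prop: Lift}
There is a function $\varphi=f/g\in L(z)$ of degree $d$ such that $\varphi(\infty)=\infty$ and $f'g-fg'=W$, the polynomial $g\in L^\circ[z]$ reduces to $\tilde g$, and $p^j\varphi$ reduces to $\psi(z^{p^j})$ with $\psi$ separable of degree $d_j$.
\end{prop}

\begin{proof}
Let $\alpha$ index the roots $s_\alpha$ of $B_0,\ldots,B_j$. If $s_\alpha$ is listed as a root of $B_i$, put $q_\alpha=p^i$. We add one more index $\infty$, with $q_\infty=p^j$. The degree conditions on a tower give $\sum_\alpha q_\alpha=d$.

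\smallskip
\noindent\emph{Step 1: partial fractions.} Over $\tilde L$ we can write
\begin{equation}\label{Eq: Partial}
\omega=M_\infty+\sum_{\alpha\neq\infty}\frac{M_\alpha}{(z^{q_\alpha}-s_\alpha)^2},
\end{equation}
where the $M_\alpha$ are polynomials of degree less than $2q_\alpha$, and $\deg M_\infty=2q_\infty-2$. We claim that every $M_\alpha$ has degree at most $2q_\alpha-2$ and has nonzero coefficient of $z^{q_\alpha-1}$.

For $0\leq i\leq j$, equation \eqref{Eq: Cartier} gives
\begin{equation}\label{Eq: Iterate}
\Car^i\omega=\frac{W_i}{B_i^2}\cdot\prod_{l>i}B_l(z^{p^{l-i}})^{-2}.
\end{equation}
Let $q=q_\alpha=p^i$ with $\alpha\neq\infty$. The last factor in \eqref{Eq: Iterate} is a function of $z^p$ that is finite and nonzero at $s_\alpha$. So $\Car^i\omega$ has a double pole with residue zero there. By \eqref{Eq: Partial}, its polar part is $(m_{2q-1}z+m_{q-1})/(z-s_\alpha)^2$, where the $m_n$ are the coefficients of $M_\alpha$. Hence $m_{2q-1}=0$ and $m_{q-1}\neq0$. Similarly, the coefficient of $z^{q_\infty-1}$ in $M_\infty$ is the value of $\Car^j\omega=W_j/B_j^2$ at infinity, which is nonzero. This proves the claim.

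\smallskip
\noindent\emph{Step 2: a family of functions.} For each $\alpha$, with $q=q_\alpha$, define polynomials with indeterminate coefficients by
\begin{align*}
f_\alpha&=c+\sum_{0<n<q}\frac qnv_nz^n,&g_\alpha&=z^q-s+\sum_{0<n<q}\frac qnu_nz^n&&(\alpha\neq\infty),\\
f_\infty&=cz^q+\sum_{0<n<q}\frac qnv_nz^n,&g_\infty&=1+\sum_{0<n<q}\frac qnu_nz^n.
\end{align*}
We use separate indeterminates for each $\alpha$, so there are $2d-1$ in all. The polynomial $N_\alpha=(f_\alpha'g_\alpha-f_\alpha g_\alpha')/q$ has degree at most $2q-2$, and its coefficients are polynomials over $\ZZ_{(p)}$ in the indeterminates. Put
\begin{equation}\label{Eq: Family}
\varphi=\sum_\alpha\frac{f_\alpha}{q_\alpha g_\alpha},\qquad g=\prod_\alpha g_\alpha,\qquad\Phi=g^2\varphi'=g^2\sum_\alpha\frac{N_\alpha}{g_\alpha^2}.
\end{equation}
Then $\Phi$ is a polynomial in $z$ of degree at most $2d-2$. Its coefficients define a morphism $\Phi:\mathbb A^{2d-1}\to\mathbb A^{2d-1}$ over $\ZZ_{(p)}$.

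Write $U=\sum u_nz^{n-1}$ and $V=\sum v_nz^{n-1}$. Each factor $q/n$ is divisible by $p$, so modulo $p$ we have $g_\alpha\equiv z^q-s$, $g_\infty\equiv1$, and
\[
N_\alpha\equiv(z^q-s)V-c(z^{q-1}+U),\qquad N_\infty\equiv V+cz^{q-1}-cz^qU.
\]
In both cases the coefficient of $z^{q-1}$ is $\pm c$. Where $c\neq0$, these formulas can be solved uniquely for $U$ and $V$. So on the open subset of the special fiber where every $c$ is nonzero, we may take as coordinates the variables $s$ and the coefficients of the $N_\alpha$, subject only to the nonvanishing of the middle coefficients. By Step~1 there is an $\tilde L$-point $P$ at which $N_\alpha=M_\alpha$ and the variables $s$ take the values $s_\alpha$. Equation \eqref{Eq: Partial} says that $\Phi(P)=\widetilde W$.

\smallskip
\noindent\emph{Step 3: $\Phi$ is \'etale at $P$.} Let $(\dot N_\alpha,\dot s_\alpha)$ be a tangent vector over $\tilde k$ that is killed by $d\Phi$. Differentiating $\Phi/g^2=\sum N_\alpha/g_\alpha^2$ gives
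\[
2\eta=\dot N_\infty+\sum_{\alpha\neq\infty}\left(\frac{\dot N_\alpha}{(z^{q_\alpha}-s_\alpha)^2}+\frac{2\dot s_\alpha M_\alpha}{(z^{q_\alpha}-s_\alpha)^3}\right),\qquad\text{where }\ \eta=\omega\sum_{\alpha\neq\infty}\frac{\dot s_\alpha}{z^{q_\alpha}-s_\alpha}.
\]
Each expression in parentheses has at most one pole and is $O(z^{-2})$ at infinity. So all residues of $\eta$ vanish, and the same holds for every $\Car^i\eta$.

Suppose some $\dot s_\alpha$ is nonzero, and let $p^i$ be the least $q_\alpha$ for which this happens. By \eqref{Eq: Cartier} and \eqref{Eq: Iterate},
\[
\Car^i\eta=h_1(z^p)\,\frac{W_i}{B_i^2}\left(h_2(z^p)+\sum_{\alpha\neq\infty,\ q_\alpha=p^i}\frac{\dot s_\alpha}{z-s_\alpha}\right),
\]
where $h_1(z^p)$ and $h_2(z^p)$ are regular at the roots of $B_i$, and $h_1(z^p)$ is nonzero there. Near a root $s$ of $B_i$, these two functions are constant up to $O((z-s)^p)$. The poles of the other factors have total order at most $3\leq p$, so the two functions may be replaced by their values at $s$ when computing the residue. Since $W_i/B_i^2$ has no residues, we obtain a contradiction to \eqref{Eq: Nondegenerate}. Thus all $\dot s_\alpha$ vanish. Then all $\dot N_\alpha$ vanish by uniqueness of partial fractions.

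\smallskip
\noindent\emph{Step 4: lifting.} By Hensel's lemma, $P$ lifts to an $L^\circ$-point at which $\Phi=W$. Specialize \eqref{Eq: Family} at this point and put $f=g\varphi$. Then $\deg f\leq d$, $\deg g\leq d-1$ and $f'g-fg'=W$. As $W$ has $2d-2$ simple roots, $f$ and $g$ are coprime and $\deg f=d$. So $\varphi$ has degree $d$ and fixes $\infty$, and $g$ reduces to $\tilde g$. Finally, $p^j\varphi$ reduces to $\psi(z^{p^j})$ with
\[
\psi(z)=c_\infty z+\sum_{\alpha\neq\infty,\ q_\alpha=p^j}\frac{c_\alpha}{z-s_\alpha},
\]
where the $c_\alpha\neq0$ are the values of the variables $c$ at $P$. This function has exactly $d_j$ poles, all simple, so it is separable of degree $d_j$.
\end{proof}

\begin{proof}[Proof of Theorems~A and~B]
Apply Proposition~\ref{Prop: Lift} to the $C_d$ towers of Proposition~\ref{Prop: Towers}. If two of the resulting functions are equivalent, then their denominators are proportional, since both fix $\infty$. So the monic polynomials $\tilde g$ agree. But $\tilde g$ determines the tower, because its roots of multiplicity $p^i$ determine $B_i$. We have therefore found $C_d$ distinct classes, and by \eqref{Eq: Goldberg} these are all of them. This proves Theorem~A.

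For a tower of level $j$, the function $p^j\varphi$ has the reduction required in Theorem~B. Its derivative $p^jW/g^2$ has valuation $j$ at $\zeta$. The count of levels is that of Proposition~\ref{Prop: Towers}.
\end{proof}


\section{Shape of the Ramification Locus}
\label{Sec: Locus}

We use the following facts from \cite{FaberI}. The set $\Ram_\varphi$ is closed, and each of its connected components contains at least two critical points, counted with their orders as zeros of the derivative (Thm.~A). The multiplicity $m_\varphi(x)$ is the number of preimages near $x$ of a classical point near $\varphi(x)$ (Prop.~3.1). The function $\varphi$ is injective on any open Berkovich disk disjoint from $\Ram_\varphi$ (Cor.~3.8). Extension of scalars preserves multiplicities and the metric $\rho$ (\S4).

For $x\in\HH$ and $h\in k(z)$, write $\ord_x(h)$ for the valuation of $h$ at $x$. If $\varphi=f/g$ in lowest terms, define polynomials $A_n$ by
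\[
f(z+w)g(z)-f(z)g(z+w)=\sum_{n\geq1}A_n(z)\,w^n.
\]
Up to a shift of index, these are the coefficients of the auxiliary polynomial of \cite[\S2.1]{FaberII}, and $A_1$ is the Wronskian. The next lemma is a form of \cite[Prop.~2.10]{FaberII}. We include a proof because $\infty$ is not a critical point in our setting.

\begin{lem}\label{Lem: Criterion}
Let $x=\zeta_{y,r}$ be a type~II point with $r=|p|^t$, and suppose the closed disk $D(y,r)$ contains no critical point. Then $x\in\Ram_\varphi$ if and only if some $n\geq2$ satisfies
\begin{equation}\label{Eq: Witness}
\ord_x(A_n)+(n-1)t\leq\ord_x(A_1).
\end{equation}
\end{lem}

\begin{proof}
For $r'$ slightly larger than $r$, the disk $D(y,r')$ contains no critical point, so $|A_1|$ is constant on it. If \eqref{Eq: Witness} fails for all $n\geq 2$ and $r'$ is close enough to $r$, then $A_1(z)w$ strictly dominates the sum above for $z\in D(y,r')$ and $0<|w|\leq r'$. So $\varphi$ is injective on $D(y,r')$, and $m_\varphi(x)=1$.

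If \eqref{Eq: Witness} holds, choose $z\in D(y,r)$ with $\ord A_n(z)=\ord_x(A_n)$. The Newton polygon gives $0<|w|\leq r$ with $\varphi(z+w)=\varphi(z)$. Suppose $x\notin\Ram_\varphi$. Then $\zeta_{y,r'}\notin\Ram_\varphi$ for $r'$ close to $r$. Every component of $\Ram_\varphi$ contains a critical point, so the open Berkovich disk of radius $r'$ about $y$ misses $\Ram_\varphi$. Then $\varphi$ is injective there, a contradiction.
\end{proof}

Equivalent functions have the same multiplicities. So from now on we let $\varphi=f/g$ be the function constructed in Proposition~\ref{Prop: Lift} from a tower of level $j$. Then $A_1=W$.

\begin{lem}\label{Lem: Estimates}
The following statements hold.
\begin{enumerate}
\item For $n\geq1$, we have $\ord_\zeta(\partial_n\varphi)\geq-\min\{\ord(n),j\}$ and $\ord_\zeta(A_n)\geq-\min\{\lfloor\log_pn\rfloor,j\}$.
\item Let $q=p^i$ with $0\leq i\leq j$. Then $q\,\partial_q\varphi$ reduces to $(\Car^i\omega)(z^q)$, and $qA_q$ reduces to $W_i(z^q)\prod_{l<i}B_l(z^{p^l})^2$.
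\item Suppose $j\geq1$, and let $G=\prod_{q_\alpha=1}g_\alpha$, a monic lift of $B_0$. There is $V\in k^\circ[z]$ with reduction $W_1$ such that, modulo $pk^\circ[z]$,
\[
pA_p\equiv G^2\,V(z^p)\qquad\text{and}\qquad(g/G)\,pA_n\equiv G\,V(z^p)\,\partial_{n-p}g\quad(p<n<2p).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Hasse derivatives do not decrease $\ord_\zeta$. We have $\ord_\zeta(\varphi)=-j$, $\ord_\zeta(\varphi')=\ord_\zeta(g)=0$, and
\[
n\,\partial_n\varphi=\partial_{n-1}\varphi',\qquad A_n=g\sum_{m=1}^n\partial_{n-m}g\cdot\partial_m\varphi.
\]
This gives the first statement. Since $\varphi'$ reduces to $\omega$, the second follows from \eqref{Eq: Hasse} and \eqref{Eq: Iterate}; only the term $m=q$ contributes to the reduction of $qA_q$.

For the third, work modulo $p$ in the valuation ring of $\ord_\zeta$. For $p\leq n<2p$ the displayed formulas give $pA_n\equiv g\,\partial_{n-p}g\cdot\partial_{p-1}\varphi'$. Now $\varphi'=\sum N_\alpha/g_\alpha^2$. If $q_\alpha=1$, then $\partial_{p-1}(N_\alpha/g_\alpha^2)=p\,\partial_p(f_\alpha/g_\alpha)\equiv0$. If $q_\alpha>1$, then $g_\alpha$ is congruent to a polynomial in $z^p$, so $\partial_{p-1}(N_\alpha/g_\alpha^2)\equiv(\partial_{p-1}N_\alpha)/g_\alpha^2$. The numerator here is also congruent to a polynomial in $z^p$. Hence $\partial_{p-1}\varphi'\equiv V(z^p)/(g/G)^2$ for some $V\in k^\circ[z]$. Both congruences follow, and the second statement identifies the reduction of $V$.
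\end{proof}

\begin{proof}[Proof of Theorem~C]
The critical points are simple and have distinct reductions. The component of $\Ram_\varphi$ through one of them contains another, and hence contains $\zeta$. So $\Hull(\Crit(\varphi))\subset\Ram_\varphi$. The classical points of $\Ram_\varphi$ are the critical points.

If $j\geq1$, put $e=d_1$ and let $Y$ be the set of roots of $G$. By Hensel's lemma each root of $W_1$ lifts to a root of $V$. Let $Z$ consist of one $p$th root of each of these lifts. The definition of a tower gives the asserted cardinalities and the distinctness of the reductions.

It remains to consider points $x\in\HH$ outside the hull. After extending scalars we may assume that $x$ has type~II. Put $t=\rho(\zeta,x)>0$. Suppose for now that $x$ lies in a residue disk $U$ that does not contain $\infty$. Then Lemma~\ref{Lem: Criterion} applies, and we call $n\geq2$ a \emph{witness} if \eqref{Eq: Witness} holds. Note that $\ord_x\geq\ord_\zeta$ on polynomials, and that $0\leq\ord_x(W)<t$. If $j=0$, every $A_n$ is integral and there is no witness. So assume $j\geq1$.

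\smallskip
\noindent\emph{Case 1: $U$ contains no point of $Y\cup Z$.} Put $\ell=\ord_x(W)=\sum_{a\in\Crit(\varphi)}\ell_a(x)$. By Lemma~\ref{Lem: Estimates}(2), $\ord_x(A_p)=-1$. So $p$ is a witness if and only if $(p-1)t-\ell\leq1$, which is the inequality in the theorem. Suppose that $n$ is any witness, and put $i=\lfloor\log_pn\rfloor$. Then $0<(n-1)t-\ell\leq i$. Hence $i\geq1$ and
\[
i\big((p-1)t-\ell\big)\leq(p^i-1)t-\ell\leq i,
\]
so $p$ is a witness as well.

\smallskip
\noindent\emph{Case 2: $U$ contains a point $a\in Y\cup Z$.} Put $\nu=2$ if $a\in Y$ and $\nu=p$ if $a\in Z$, and put $\ell=\ell_a(x)=\ord_x(z-a)\leq t$. The inequality in the theorem reads
\begin{equation}\label{Eq: Dent}
(p-1)t+\nu\ell\leq1.
\end{equation}
Both $W$ and $g/G$ have absolute value $1$ on $U$. Since $z^p-a^p\equiv(z-a)^p$ modulo $p$, Lemma~\ref{Lem: Estimates}(3) shows that $pA_p$ is congruent to $(z-a)^\nu$ times a polynomial of absolute value $1$ on $U$. So $\min\{\ord_x(pA_p),1\}=\min\{\nu\ell,1\}$, and $p$ is a witness exactly when \eqref{Eq: Dent} holds. No $n<p$ is a witness. Suppose that $n>p$ is one.
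\begin{itemize}
\item If $n<p+\nu$, then Lemma~\ref{Lem: Estimates}(3) gives $\ord_x(pA_n)\geq\min\{(p+\nu-n)\ell,1\}$. So $(p+\nu-n)\ell+(n-1)t\leq1$, which implies \eqref{Eq: Dent} because $\ell\leq t$.
\item If $n\geq p+\nu$, and either $n<p^2$ or $j=1$, then $\ord_x(A_n)\geq-1$. So $t\leq1/(p+\nu-1)$, which implies \eqref{Eq: Dent}.
\item If $n\geq p^2$ and $j\geq2$, then $t\leq\max_{i\geq2}i/(p^i-1)=2/(p^2-1)$. This is at most $1/(p+\nu-1)$ unless $p=\nu=3$. In that case it says that $t\leq1/4$, so $x\in E$.
\end{itemize}

We must also check that the points of $E$ are ramified when $p=3$ and $j\geq2$. If $U$ contains no point of $Z$, then $t\leq1/4$ implies the inequality in the theorem. If $U$ meets $Z$, then $\ord_x(A_9)=-2$ by Lemma~\ref{Lem: Estimates}(2) and the coprimality condition on towers. So $9$ is a witness when $t\leq1/4$.

To treat the residue disk at infinity, replace $f$ and $g$ by $z^df(1/z)$ and $z^dg(1/z)$ and consider the residue disk at $0$. The new Wronskian has absolute value $1$ there, and the proof of Lemma~\ref{Lem: Estimates}(1) applies unchanged. This settles $j=0$. From \eqref{Eq: Cartier} one checks that $\Car\big(z^{-2}h(1/z)\big)=z^{-2}(\Car h)(1/z)$. So for $j\geq1$ the new polynomial $pA_p$ reduces to $-z^{2d-2p}B_0(1/z)^2W_1(1/z^p)$. This does not vanish at $0$, because $B_0^2\,W_1(z^p)$ has degree $2d-2p$. The argument of Case~1 now applies, and the description of $\Ram_\varphi$ is complete.

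Finally, let $y\in k^\circ$ be such that $\tilde y$ is not a root of $\tilde g\prod_iW_i(z^{p^i})$. By Lemma~\ref{Lem: Estimates}, we have $\ord\partial_n\varphi(y)\geq-\min\{\ord(n),j\}$, with equality for $n=1,p,\ldots,p^j$. So the part of the Newton polygon of $\varphi(y+w)-\varphi(y)$ with negative slope has vertices $(p^i,-i)$ for $0\leq i\leq j$. The zeros with $|w|<1$ are therefore $w=0$ and, for each $1\leq i\leq j$, exactly $p^i-p^{i-1}$ zeros of valuation $1/(p^i-p^{i-1})$. For $0<r<1$, the multiplicity $m_\varphi(\zeta_{y,r})$ is the number of zeros with $|w|\leq r$ \cite[Lem.~2.6]{FaberII}. This gives the last assertion.
\end{proof}


\section{Proof of the Applications}
\label{Sec: Applications}

\begin{proof}[Proof of Application~\ref{App: Bound}]
Let $\mathcal G$ be the affine cone over the Grassmannian of planes in the space of polynomials of degree at most $d$. Its points are the vectors $P=f\wedge g$, and $\Wr(P)=f'g-fg'$ is linear in $P$. In characteristic zero it vanishes on $\mathcal G$ only at the origin. So $\Wr:\mathcal G\to\mathbb A^{2d-1}$ is a finite surjective morphism over $\QQ$, and its degree is the degree $C_d$ of the Grassmannian.

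Write $\ord(P)$ for the least valuation of a coordinate of $P$. For $\varphi=f/g$ we have
\begin{equation}\label{Eq: Plucker}
\delta_\varphi(\zeta)=\ord_\zeta(\Wr(P))-\ord(P).
\end{equation}
Indeed, both sides depend only on the span of $f$ and $g$, and the formula is clear for an integral basis with linearly independent reductions.

Let $\langle u,P\rangle$ be a linear form in $P$ with indeterminate coefficients $u$. Let
\[
\chi(W,u;T)=T^{C_d}+\sum_{n\geq1}\chi_n(W,u)\,T^{C_d-n}
\]
be its characteristic polynomial for the finite map $\Wr$, where $W$ now ranges over all polynomials of degree at most $2d-2$. Since affine space is normal, each $\chi_n$ is a polynomial over $\QQ$ in $u$ and the coefficients of $W$. The points $P$ above a given $W$ yield distinct roots $\langle u,P\rangle$. Give $k(u)$ the Gauss valuation, so that such a root has valuation $\ord(P)$.

If $W$ is a unit times a general polynomial, then Theorems~A and~B and \eqref{Eq: Plucker} show that the roots have valuations $-j_1,\ldots,-j_{C_d}$. Hence
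\begin{equation}\label{Eq: Polygon}
\ord\chi_n(W,u)\geq-(j_1+\cdots+j_n)\qquad(1\leq n\leq C_d).
\end{equation}
The reductions of these $W$ are Zariski dense in $\tilde k^{2d-1}$. So every coefficient of $\chi_n$ obeys the same bound, and \eqref{Eq: Polygon} holds for all $W\in k^\circ[z]$ of degree at most $2d-2$. Its right side is a convex function of $n$. By the Newton polygon, the valuations of any $m$ roots of $\chi(W,u;T)$ then have sum at least $-(j_1+\cdots+j_m)$.

Now move $x$ to $\zeta$. The Wronskians of the $\varphi_i$ are proportional. So we may represent the $\varphi_i$ by distinct points $P_i$ above a single $W$ with $\ord_\zeta(W)=0$. Then $\ord(P_i)=-\delta_{\varphi_i}(\zeta)$, and the inequality follows. It is attained for general $W$ by Theorem~B.
\end{proof}

\begin{proof}[Proof of Application~\ref{App: Typical}]
Let $H$ be the height of a uniformly chosen Dyck path of length $2d-2$. By Theorem~B, $p^j$ is distributed as the largest power of $p$ not exceeding $H+1$. As $d\to\infty$, the ratio $H/\sqrt d$ converges in law to a theta distribution, which is a probability measure on $(0,\infty)$ \cite[\S V.4]{FS}. This gives the first statement for large $d$, and we enlarge $c$ to cover the remaining degrees. The second follows because, by Theorem~C, every class of positive level has ramified points at distance $1/(p-1)$ from the hull.
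\end{proof}


\section{Examples}
\label{Sec: Examples}

The first example shows that the hypotheses of Theorem~A are needed. The other two illustrate levels $1$ and $2$.

\begin{example}\label{Ex: Cubic}
Let $d=3$ and $W=z^4+w_3z^3+w_2z^2+w_1z+w_0\in K[z]$, with simple roots. In Pl\"ucker coordinates the equation $\Wr(P)=W$ reads
\[
P_{01}=w_0,\quad2P_{02}=w_1,\quad3P_{03}+P_{12}=w_2,\quad2P_{13}=w_3,\quad P_{23}=1.
\]
The Pl\"ucker relation becomes a quadratic equation for $P_{03}$ with discriminant $I=w_2^2-3w_1w_3+12w_0$. So the field of definition of each class is $K(\sqrt I)$; compare \cite{FT}. Take $W=z^4+z+p$ if $p\geq5$, and $W=z^4+z+1$ if $p=3$. Then $\widetilde W$ has simple roots, but $\ord(I)=1$, so $\QQ_p(\sqrt I)$ is ramified.

Now let $p=2$, and let $K$ be the completed maximal unramified extension of $\QQ_2$. Suppose that $w_3$ and $I$ are units. Replacing $w_1$ by $w_1+2$ leaves $\widetilde W$ unchanged and multiplies $I$ by $1+2u$ for a unit $u$. This factor is not a square in $K$. So no nonempty open condition on $\widetilde W$ makes Theorem~A true for $p=2$.
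\end{example}

\begin{example}
Let $d=p+1$. A tower of level $1$ has $d_1=1$ and $B_0=z-s$, where $s$ is a root of $\widetilde W'$. Since $\deg\widetilde W=2p$, the derivative has only $2p-2$ roots, and this is also the number of Dyck paths of length $2p$ and height at least $p-1$. In Theorem~C the set $Z$ is empty and $Y=\{a\}$. In the residue disk of $a$, the ramification locus is given by $(p-1)\rho(\zeta,x)+2\ell_a(x)\leq1$. Along the segment $[\zeta,a]$ it ends at distance $1/(p+1)$, as it does along $[\zeta,0]$ for the function $z^p+p/z$ of \cite[Ex.~5.3]{FaberII}. (The computation there covers only the points of that segment.) Away from the segment it reaches every depth less than $1/(p-1)$.
\end{example}

\begin{example}
Let $p=3$ and $d=10$. Of the $4862$ classes with $18$ given general critical points, one has level $0$, while $4845$ have level $1$ and $16$ have level $2$. The last group has $(d_0,d_1,d_2)=(10,3,1)$, and it corresponds to the $16$ roots of $\widetilde W'$. Each of these $16$ classes contains a function with reduction $z^9$ and different $2$ whose coefficients lie in an unramified extension of $K$.
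\end{example}

\begin{thebibliography}{99}

\bibitem{Andersen} H.~H. Andersen. Simple modules for Temperley--Lieb algebras and related algebras. arXiv:1709.00248.

\bibitem{BW} I.~I. Bouw and S.~Wewers. Indigenous bundles with nilpotent $p$-curvature. arXiv:math/0505275.

\bibitem{BT} U.~Brezner and M.~Temkin. Lifting problem for minimally wild covers of Berkovich curves. \emph{J. Algebraic Geom.} 29 (2020).

\bibitem{CTT} A.~Cohen, M.~Temkin, and D.~Trushin. Morphisms of Berkovich curves and the different function. \emph{Adv. Math.} 303 (2016).

\bibitem{Donkin} S.~Donkin. On tilting modules for algebraic groups. \emph{Math. Z.} 212 (1993).

\bibitem{EG} A.~Eremenko and A.~Gabrielov. Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry. \emph{Ann. of Math.} 155 (2002).

\bibitem{FaberI} X.~Faber. Topology and geometry of the Berkovich ramification locus for rational functions, I. \emph{Manuscripta Math.} 142 (2013). arXiv:1102.1432.

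\bibitem{FaberII} X.~Faber. Topology and geometry of the Berkovich ramification locus for rational functions, II. \emph{Math. Ann.} 356 (2013). arXiv:1104.0943.

\bibitem{FT} X.~Faber and B.~Thompson. On the field of definition of a cubic rational function and its critical points. arXiv:1601.04938.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Goldberg} L.~R. Goldberg. Catalan numbers and branched coverings by the Riemann sphere. \emph{Adv. Math.} 85 (1991).

\bibitem{Irokawa} R.~Irokawa. Ramification loci of non-archimedean cubic rational functions. arXiv:2107.06358.

\bibitem{LPRS} A.~Lachowska, O.~Postnova, N.~Reshetikhin, and D.~Solovyev. Tensor powers of vector representation of $U_q(\mathfrak{sl}_2)$ at even roots of unity. arXiv:2404.03933.

\bibitem{Osserman} B.~Osserman. Rational functions with given ramification in characteristic $p$. \emph{Compos. Math.} 142 (2006). arXiv:math/0407445.

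\bibitem{RV} N.~Reshetikhin and A.~Varchenko. Quasiclassical asymptotics of solutions to the KZ equations. In \emph{Geometry, Topology, and Physics}, International Press, 1995.

\bibitem{Temkin} M.~Temkin. Metric uniformization of morphisms of Berkovich curves. \emph{Adv. Math.} 317 (2017).

\bibitem{Varchenko} A.~Varchenko. Remarks on the Gaudin model modulo $p$. arXiv:1708.06264.

\bibitem{Wakabayashi} Y.~Wakabayashi. Gaudin model modulo $p$, Tango structures, and dormant Miura opers. arXiv:1905.03364.

\end{thebibliography}

\end{document}
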